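\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{mathtools,amsfonts,amssymb,amsthm,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MCB}{\mathcal{B}}
\newcommand{\MCC}{\mathcal{C}}
\newcommand{\MCH}{\mathcal{H}}
\newcommand{\MCL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\ol}{\overline}

\title{On Gibbs-type measures for 1-typical, one-step, matrix-cocycle potentials: a short proof}
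\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(\psi\) be a H\"older potential and \(\A\) a 1-typical, one-step cocycle over a topologically mixing subshift of finite type. Rush proved that for small negative \(t\) the superadditive sequence \(S_n\psi+t\log\|\A^n\|\) has a Gibbs-type measure, that this is its only equilibrium state, and that the pressure is analytic near \(t=0\). We give a short proof of these results. An average over the unit sphere and a reversal of time replace the large deviation principles and the dimension estimate of the original proof, and uniqueness is read off from the differentiability of the pressure. We also prove the spectral gap that we need, so the only result quoted about typical cocycles is the simplicity theorem of Bonatti and Viana.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the thermodynamic formalism of Sinai, Ruelle and Bowen \cite{Bow75,Rue78}, a H\"older potential on a mixing subshift of finite type determines a single invariant measure in two ways: by prescribing the masses of cylinders up to a bounded factor, and by a variational problem. One can ask for the same when a multiple \(t\) of the logarithm of the norm of a matrix product is added to the Birkhoff sum. For \(t>0\) submultiplicativity of the norm does much of the work. For \(t<0\) the inequality points the other way, and the known proofs are considerably longer. The aim of this paper is to give a short one.

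Throughout, \((\Sigma_T,\sigma)\) is the one-sided subshift of finite type on \(\{1,\ldots,q\}\) given by a primitive matrix \(T\). We write \(\MCC_n\) for the admissible words of length \(n\) and \([I]\) for the cylinder of a word \(I\), and we fix a point \(x_I\) in each cylinder \([I]\). A \emph{one-step cocycle} is a map \(\A(x)=A_{x_0}\), where \(A_1,\ldots,A_q\in\GL_d(\R)\). For \(I=i_0\ldots i_{n-1}\) and \(x\in[I]\) we put
\[\A^n(x)=A_I:=A_{i_{n-1}}\cdots A_{i_0}.\]
Norms are Euclidean and \(A^*\) is the transpose of \(A\). The Lyapunov exponents of an invariant probability measure \(\nu\) are \(\lambda_i(\A,\nu):=\lim_n\frac1n\int\log\sigma_i(\A^n)\diff\nu\), where \(\sigma_1\geq\dots\geq\sigma_d\) are the singular values.

Given a H\"older function \(\psi:\Sigma_T\to\R\) and \(t\in\R\), define \(\Phi_t=(\varphi_{t,n})_{n\in\N}\) and its \emph{topological pressure} by
\[\varphi_{t,n}:=S_n\psi+t\log\|\A^n\|,\qquad
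\Ptop(\psi,t):=\lim_{n\to\infty}\frac1n\log\sum_{I\in\MCC_n}e^{\varphi_{t,n}(x_I)},\]
where \(S_n\psi=\sum_{j<n}\psi\circ\sigma^j\). By bounded distortion, it makes no difference if \(\varphi_{t,n}(x_I)\) is replaced by the infimum or supremum over \([I]\). An invariant probability measure \(\nu\) is a \emph{Gibbs-type measure} for \(\Phi_t\) if for some \(C>0\)
\[C^{-1}\leq\frac{\nu([I])}{e^{-n\Ptop(\psi,t)+\varphi_{t,n}(x)}}\leq C,\qquad\forall n\in\N,\ \forall I\in\MCC_n,\ \forall x\in[I].\]
It is an \emph{equilibrium state} for \(\Phi_t\) if it maximises \(h(\nu,\sigma)+\int\psi\diff\nu+t\lambda_1(\A,\nu)\) among invariant probability measures.

For \(t>0\), Gibbs-type measures were constructed under irreducibility assumptions in \cite{FL02,FK11}, and by Park \cite{Par20} for typical cocycles in the sense of Bonatti and Viana \cite{BV04}. For \(t<0\), the early results concerned situations that are almost additive, such as positive matrices \cite{FL02} and dominated planar matrices \cite{BKM20}. Rush \cite{Rus23} treated all 1-typical, one-step cocycles for small negative \(t\), using the transfer operators of Park and Piraino \cite{PPi22}. Mohammadpour and Varandas \cite{MV25} extended his results to fiber-bunched cocycles, again building the measures from the eigendata of these operators. Some restriction on \(t\) is necessary: further from 0, Gibbs-type measures may not exist \cite[\S10]{Rus23} and equilibrium states may not be unique \cite{MQ25}.

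\subsection{Statement of main theorems}

The following are Theorems 1.1 and 1.2 of \cite{Rus23}; what is new here is the proof. The definition of 1-typicality is recalled in Section \ref{subsec:cocycles}. Our argument does not distinguish between the signs of \(t\), so we state the first theorem for both.

\begin{theo}\label{theo:gibbs}
Let \(T\) be primitive, \(\psi:\Sigma_T\to\R\) H\"older continuous, and \(\A:\Sigma_T\to\GL_d(\R)\) a 1-typical, one-step cocycle. There is \(\delta>0\) such that, whenever \(|t|<\delta\), the sequence \(\Phi_t\) has an ergodic Gibbs-type measure \(\mu_t\), and \(\mu_t\) is the only equilibrium state for \(\Phi_t\).
\end{theo}

By uniqueness, for \(t\geq0\) these are the measures found in \cite{Par20}.

\begin{theo}\label{theo:analytic}
Under the same hypotheses, \(t\mapsto\Ptop(\psi,t)\) is analytic on \((-\delta,\delta)\), and its derivative at \(t\) is \(\lambda_1(\A,\mu_t)\).
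\end{theo}

\subsection{Key ideas}

Write \(\asymp\) for equality up to a bounded factor. The spectral gap of the Park--Piraino operator gives, for small \(t\),
\begin{equation}\label{eqn:introvector}
\sum_{y\in\sigma^{-n}x}e^{S_n\psi(y)}\|\A^n(y)^*u\|^t\asymp\rho_t^n\|u\|^t .
\end{equation}
The problem is to pass from norms of vectors to norms of matrices. In \cite{Rus23}, \(\mu_t\) is defined from an eigenmeasure of the operator, and the Gibbs-type property is reduced to the estimate \(\int\|Bu\|^t\diff\eta_t\asymp\|B\|^t\) for an associated measure \(\eta_t\) on projective space. This calls for a lower bound on the dimension of \(\eta_t\), uniform in \(t\), which is obtained from several large deviation principles and an adaptation of \cite[Theorem 14.1]{BQ16}. Uniqueness is then a separate argument with measurable \(g\)-functions.

We do not use an eigenmeasure. Since (\ref{eqn:introvector}) is uniform in \(u\), we may integrate it against any measure we like, and for Lebesgue measure on the sphere the estimate \(\int\|Bu\|^t\diff u\asymp\|B\|^t\) is elementary for every \(t>-1\). For the weights \(w(I)=e^{-n\Ptop(\psi,t)+\varphi_{t,n}(x_I)}\), \(I\in\MCC_n\), this gives
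\[\sum_{J\in\MCC_m}w(JI)\asymp w(I).\]
The hypotheses are symmetric under reversing time and transposing the matrices, so the same holds when \(I\) is extended on the right. With both estimates in hand, the usual averaging construction \cite{Bow74,FL02} yields an invariant measure comparable to \(w\). Finally, the pressure is differentiable in \(\psi\) as well as in \(t\). The classical tangent functional argument \cite{Rue78} then gives uniqueness and the derivative formula together.

Several ingredients have precedents. In the i.i.d.\ setting, the transfer operator is studied together with its transposed companion by Guivarc'h and Le Page \cite{GL16} for positive exponents, and in \cite{GQX20,XGL20} for small negative ones. Comparisons of \(\int\|Bu\|^t\) with \(\|B\|^t\), for other measures, are used in \cite{GL16,Pir20} and \cite[\S6]{Rus23}. The estimate (\ref{eqn:introvector}) follows from \cite[Proposition 5.4]{PPi22}, which \cite{Rus23} takes as its starting point. We prove it from scratch by Le Page's method \cite{LeP82}, \cite[Chapter V]{BL85}. For one-step cocycles this is brief, provided the operator is made to act on H\"older maps from projective space into a H\"older space.

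\subsection{Organisation}

Section \ref{sec:prelim} states the results we quote and describes time reversal. Sections \ref{sec:contraction} and \ref{sec:operator} prove (\ref{eqn:introvector}). The argument that replaces the work of \cite{Rus23} comes after this: we construct \(\mu_t\) in Section \ref{sec:mut}, and prove Theorems \ref{theo:gibbs} and \ref{theo:analytic} in Sections \ref{sec:proofgibbs} and \ref{sec:proofanalytic}.

\section{Preliminaries}\label{sec:prelim}

For \(d=1\) the sequence \(\Phi_t\) is additive and both theorems are classical, so let \(d\geq2\). Subtracting a constant from \(\psi\), we assume that \(\Ptop(\psi,0)=0\). The constants implied by \(\asymp\) may depend on \(T\), \(\A\), the potentials and \(t\). They never depend on the words, lengths, points, vectors or matrices \(B\) being quantified over.

\subsection{Subshifts of finite type}\label{subsec:sft}

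Give \(\Sigma_T\) the metric \(d_\Sigma(x,y)=2^{-\min\{i:\,x_i\neq y_i\}}\). Choose \(\gamma>0\) such that \(\psi\) lies in the Banach algebra \(\MCH\) of complex-valued \(\gamma\)-H\"older functions, normed by the sum of the supremum norm and the H\"older constant. This algebra contains the indicator of every cylinder. Summing a geometric series gives \emph{bounded distortion}: for \(\phi\in\MCH\), \(I\in\MCC_n\) and \(Ix,Iy\in\Sigma_T\),
\begin{equation}\label{eqn:distortion}
|S_n\phi(Ix)-S_n\phi(Iy)|\leq C_\phi\, d_\Sigma(x,y)^\gamma .
\end{equation}

For \(I\in\MCC_n\) define an operator on \(\MCH\) by
\[L_I\phi(x):=\begin{cases}e^{S_n\psi(Ix)}\phi(Ix)&\text{if }Ix\in\Sigma_T,\\ 0&\text{otherwise,}\end{cases}\]
so that \(L:=\sum_{a=1}^qL_a\) is the Ruelle operator of \(\psi\). We use two classical facts \cite[Chapter 1]{Bow75}, \cite[Theorem 2.2]{PPo90}.
\begin{itemize}
\item There is exactly one invariant probability measure \(\mu\) with \(\mu([I])\asymp e^{S_n\psi(x)}\) for \(I\in\MCC_n\) and \(x\in[I]\). It is ergodic.
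\item The number 1 is an algebraically simple eigenvalue of \(L\), and the rest of the spectrum lies in a disc \(\{|z|\leq r\}\) with \(r<1\). The eigenfunction \(h_\psi:=\lim_nL^n1\) is strictly positive.
\end{itemize}
By the first fact and (\ref{eqn:distortion}), there is \(C_0\geq1\) such that
\begin{equation}\label{eqn:LI}
\|L_I\|\leq C_0\,\mu([I])
\end{equation}
for all \(I\), and such that
\begin{equation}\label{eqn:product}
C_0^{-1}\mu([I])\mu(E)\leq\mu(IE)\leq C_0\,\mu([I])\mu(E)
\end{equation}
whenever \(E\) is a cylinder and \(IE:=\{Iy:y\in E\}\subseteq\Sigma_T\). Open sets are countable disjoint unions of cylinders, so by regularity an inequality between finite measures passes from cylinders to Borel sets. In particular, (\ref{eqn:product}) holds for Borel \(E\).

\subsection{1-typical, one-step cocycles}\label{subsec:cocycles}

\begin{defn}\label{defn:typical}
A one-step cocycle is \emph{1-typical} if there are words \(p\) and \(z\), with \(pp\) and \(pzp\) admissible and \(|z|=\ell|p|\) for some \(\ell\in\N\), such that:
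\begin{enumerate}[label=(\arabic*)]
\item the eigenvalues \(\beta_1,\ldots,\beta_d\) of \(A_p\) have distinct moduli;
\item if \(e_1,\ldots,e_d\) are the corresponding eigenvectors and \(E,F\subseteq\{1,\ldots,d\}\) satisfy \(|E|+|F|\leq d\), then the vectors \(A_p^{-\ell}A_ze_i\) \((i\in E)\) and \(e_j\) \((j\in F)\) are linearly independent.
\end{enumerate}
\end{defn}

The condition on \(|z|\), which is implicit in \cite{Rus23}, says that \(\ldots ppzpp\ldots\) is homoclinic to the periodic point \(\ldots ppp\ldots\). The matrix \(A_p^{-\ell}A_z\) is then the holonomy loop of \cite{BV04,PPi22}.

We use 1-typicality only through the following two properties.
\begin{enumerate}
\item[(S)] The exponents \(\lambda_1:=\lambda_1(\A,\mu)\) and \(\lambda_2:=\lambda_2(\A,\mu)\) satisfy \(\lambda_1>\lambda_2\).
\item[(Irr)] There is \(k\in\N\) such that, for all letters \(a,b\) and all non-zero \(u,v\in\R^d\), some word \(K\) with \(|K|\leq k\) has \(aKb\) admissible and \(\langle A_Ku,v\rangle\neq0\).
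\end{enumerate}
Property (S) is the theorem of Bonatti and Viana \cite[Theorem 1]{BV04}: the top exponent of a 1-typical cocycle is simple for every fully supported ergodic measure with continuous product structure. Gibbs measures of H\"older potentials are of this kind \cite{Lep00}.

\begin{lemma}\label{lem:irr}
A 1-typical, one-step cocycle satisfies \textup{(Irr)}.
\end{lemma}

\begin{proof}
Let \((Q_{rs})\) be the matrix of \(A_z\) in the basis \(e_1,\ldots,e_d\). Condition (2) with \(|E|=1\) and \(|F|=d-1\) shows that every \(Q_{rs}\) is non-zero. Choose words \(K_a\) and \(K_b'\), depending only on \(a\) and \(b\) respectively, with \(aK_ap\) and \(pK'_bb\) admissible. Write \(A_{K_a}u=\sum_su_se_s\) and \(v_r=\langle A_{K'_b}e_r,v\rangle\). For \(K=K_ap^izp^jK_b'\) we have
\[\langle A_Ku,v\rangle=\sum_{r,s}\beta_r^j\,(v_rQ_{rs}u_s)\,\beta_s^i .\]
Some \(v_rQ_{rs}u_s\) is non-zero, and the Vandermonde matrix \((\beta_r^j)_{1\leq r,j\leq d}\) is invertible. So the sum cannot vanish for all \(1\leq i,j\leq d\).
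\end{proof}

\subsection{Time reversal}\label{subsec:reversal}

Let \(\check I\) be the word \(I\) read backwards, and put \(\check T:=T^*\) and \(\check A_a:=A_a^*\). Then \(\check T\) is primitive, \(\check I\) is \(\check T\)-admissible exactly when \(I\) is \(T\)-admissible, and \(\check A_{\check I}=A_I^*\).

On the two-sided shift of \(\check T\), consider the H\"older function \(x\mapsto\psi(x_0,x_{-1},x_{-2},\ldots)\). Its \(n\)th Birkhoff sum is \(S_n\psi(x_{n-1},x_{n-2},\ldots)\). By Sinai's lemma \cite[Lemma 1.6]{Bow75}, it differs by a continuous coboundary from a H\"older function \(\check\psi\) of the non-negative coordinates. Hence
\begin{equation}\label{eqn:reversal}
e^{S_n\check\psi(x)}\asymp e^{S_n\psi(y)},\qquad I\in\MCC_n,\ x\in[\check I],\ y\in[I].
\end{equation}
It follows that \((\check T,\check\psi,\check\A)\) has the same pressure function as \((T,\psi,\A)\), and that the Gibbs measure of \(\check\psi\) is given by \(\check\mu([\check I])=\mu([I])\). Transposition preserves singular values, so the reversed system satisfies (S). It satisfies (Irr) because \(\langle\check A_{\check K}u,v\rangle=\langle A_Kv,u\rangle\). Thus everything we deduce from (S) and (Irr) applies to the reversed system too.

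\section{Contraction on average}\label{sec:contraction}

Let \(\BP\) be the projective space of \(\R^d\), with metric \(d_\BP(\ol u,\ol v)=\|u\wedge v\|/(\|u\|\|v\|)\). For \(x\in\Sigma_T\) define the subspace
\[V(x):=\Big\{u\in\R^d:\limsup_{n\to\infty}\tfrac1n\log\|\A^n(x)u\|<\lambda_1\Big\}.\]
Note that \(u\in V(Iy)\) if and only if \(A_Iu\in V(y)\). By (S) and Oseledets' theorem \cite{Ose68}, for \(\mu\)-almost every \(x\) the space \(V(x)\) is a hyperplane and the following exponential growth rates hold: \(\lambda_i\) for \(\sigma_i(\A^n(x))\), \(\lambda_2\) for \(\|\A^n(x)|_{V(x)}\|\), and \(\lambda_1\) for \(\|\A^n(x)u\|\) whenever \(u\notin V(x)\).

\begin{lemma}\label{lem:slow}
For each \(u\neq0\), the set \(F:=\{x:u\in V(x)\}\) has \(\mu(F)=0\).
\end{lemma}

\begin{proof}
Fix an admissible word \(I\). For almost every \(y\), apply (Irr) to the last letter of \(I\), the letter \(y_0\), the vector \(A_Iu\) and a normal vector of \(V(y)\). This gives \(K\) with \(|K|\leq k\) and \(IKy\in\Sigma_T\setminus F\). Let \(M\) be the number of words of length at most \(k\). Then for one such \(K\) the set \(E:=\{y:IKy\in\Sigma_T\setminus F\}\) has \(\mu(E)\geq1/M\). By (\ref{eqn:product}),
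\[\mu([I]\setminus F)\geq\mu(IKE)\geq C_0^{-2}M^{-1}\mu([K])\mu([I])\geq c\,\mu([I]),\]
where \(c>0\) does not depend on \(I\). Therefore \(\mu(G\setminus F)\geq c\,\mu(G)\) for every Borel set \(G\). Take \(G=F\).
\end{proof}

\begin{prop}\label{prop:contraction}
There exist \(0<\alpha\leq1\), \(0<\theta<1\) and \(C>0\) such that for all \(n\in\N\) and \(\ol u,\ol v\in\BP\),
\[\sum_{I\in\MCC_n}\mu([I])\,d_\BP\big(\ol{A_I^*u},\ol{A_I^*v}\big)^\alpha\leq C\theta^n d_\BP(\ol u,\ol v)^\alpha .\]
\end{prop}

\begin{proof}
By time reversal it is enough to prove this with \(A_I\) in place of \(A_I^*\). Put
\[D(B,u):=\frac{\sigma_1(B)\sigma_2(B)\|u\|^2}{\|Bu\|^2},\qquad
m_n(\alpha):=C_0\max_{\|u\|=1}\int D(\A^n(x),u)^\alpha\diff\mu(x).\]
Since \(\sigma_1(B)\sigma_2(B)=\|\wedge^2B\|\), we have
\[d_\BP(\ol{Bu},\ol{Bv})\leq D(B,u)^{1/2}D(B,v)^{1/2}d_\BP(\ol u,\ol v),\qquad D(B'B,u)\leq D(B',Bu)D(B,u).\]
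By the first inequality and Cauchy--Schwarz, it suffices to show that \(m_n(\alpha)\) decays exponentially for some \(0<\alpha\leq 1\). By the second and (\ref{eqn:product}), \(m_{n+n'}(\alpha)\leq m_n(\alpha)m_{n'}(\alpha)\). So we need only find \(N\) and \(0<\alpha\leq1\) with \(m_N(\alpha)<1\).

Choose \(s>0\) with \(C_0e^{-s(\lambda_1-\lambda_2)}<1\), and let \(u_n\) attain the maximum in \(m_n(s/n)\). We work along a subsequence on which \(u_n\to u\). By Lemma \ref{lem:slow}, for almost every \(x\) we have \(u\notin V(x)\), so \(u_n=c_nu+v_n\) with \(v_n\in V(x)\), \(c_n\to1\) and \(v_n\to0\). The growth rates listed above give \(\frac1n\log\|\A^n(x)u_n\|\to\lambda_1\), and hence
\[D(\A^n(x),u_n)^{s/n}\longrightarrow e^{-s(\lambda_1-\lambda_2)}.\]
These functions are uniformly bounded, because there are finitely many \(A_a\) and they are invertible. Thus \(m_N(s/N)<1\) for some \(N\geq s\), and we take \(\alpha=s/N\).
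\end{proof}

\section{The transfer operator \(\MCL_{\phi,t}\)}\label{sec:operator}

With \(\alpha\) as in Proposition \ref{prop:contraction}, let \(\MCB\) be the Banach space of \(\alpha\)-H\"older maps \(f:\BP\to\MCH\), with norm \(\sup_{\ol u}\|f(\ol u)\|_\MCH+[f]_\alpha\), where
\[[f]_\alpha:=\sup_{\ol u\neq\ol v}\frac{\|f(\ol u)-f(\ol v)\|_\MCH}{d_\BP(\ol u,\ol v)^\alpha}.\]
We identify \(\MCH\) with the constant maps. For \(\phi\in\MCH\), \(t\in\C\) and unit vectors \(u\), set
\[(\MCL_{\phi,t}f)(\ol u):=\sum_{a=1}^q\|A_a^*u\|^t\,L_a\big(e^\phi f(\ol{A_a^*u})\big).\]
This is the operator of \cite{PPi22} for the potential \(\psi+\phi\), acting on a different space. Its powers are
\begin{equation}\label{eqn:powers}
(\MCL_{\phi,t}^nf)(\ol u)=\sum_{I\in\MCC_n}\|A_I^*u\|^t\,L_I\big(e^{S_n\phi}f(\ol{A_I^*u})\big).
\end{equation}
The maps \(\ol u\mapsto\ol{A_a^*u}\) and \(\ol u\mapsto\log\|A_a^*u\|\) are Lipschitz. So composition with the first, multiplication by the second, and multiplication by \(\phi\) are bounded operators on \(\MCB\). Expanding the exponentials in power series shows that \(\MCL_{\phi,t}\) depends analytically on \((\phi,t)\) in operator norm.

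\begin{lemma}\label{lem:gap}
The number 1 is an algebraically simple eigenvalue of \(\MCL_{0,0}\), and the rest of the spectrum lies in a disc \(\{|z|\leq r\}\) with \(r<1\).
\end{lemma}

\begin{proof}
By (\ref{eqn:powers}), (\ref{eqn:LI}) and Proposition \ref{prop:contraction},
\[[\MCL_{0,0}^nf]_\alpha\leq C_0C\theta^n[f]_\alpha .\]
Fix \(\ol{u_0}\in\BP\) and write \(\MCB=\MCH\oplus\MCB'\), where \(\MCB':=\{f:f(\ol{u_0})=0\}\). On \(\MCB'\) the seminorm \([\,\cdot\,]_\alpha\) is equivalent to the norm, and it vanishes on \(\MCH\). The subspace \(\MCH\) is invariant, and \(\MCL_{0,0}\) acts on it as \(L\). So \(\MCL_{0,0}\) is block triangular, with one diagonal block equal to \(L\) and the other of spectral radius at most \(\theta\). The lemma now follows from the corresponding property of \(L\).
\end{proof}

We recall the perturbation theorem for a simple isolated eigenvalue \cite[\S IV.3 and \S VII.1]{Kat95}. Suppose that a bounded operator \(M_0\) has the property in Lemma \ref{lem:gap}. Then every \(M\) close to \(M_0\) in norm has a simple eigenvalue \(\rho(M)\) close to 1, whose eigenprojection is \(\Pi(M)=\lim_n\rho(M)^{-n}M^n\). Both \(\rho(M)\) and \(\Pi(M)\) depend analytically on \(M\). We write \(\rho_{\phi,t}:=\rho(\MCL_{\phi,t})\), which is therefore analytic in \((\phi,t)\) near \((0,0)\).

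\begin{prop}\label{prop:vector}
There is \(0<\delta<1\) such that, for real \(\phi\in\MCH\) and real \(t\) with \(\|\phi\|_\MCH<\delta\) and \(|t|<\delta\), we have \(\rho_{\phi,t}>0\) and
\[\sum_{y\in\sigma^{-n}x}e^{S_n(\psi+\phi)(y)}\|\A^n(y)^*u\|^t\asymp\rho_{\phi,t}^n\|u\|^t,\qquad n\in\N,\ x\in\Sigma_T,\ u\in\R^d\setminus\{0\}.\]
\end{prop}

\begin{proof}
By homogeneity we may take \(\|u\|=1\). The sum is then \((\MCL_{\phi,t}^n1)(\ol u)(x)\), which for each \(n\) is a positive continuous function on the compact space \(\BP\times\Sigma_T\). After division by \(\rho_{\phi,t}^n\), it converges uniformly to \(\Pi(\MCL_{\phi,t})1\). For small \(\delta\) this limit is uniformly close to \(\Pi(\MCL_{0,0})1=h_\psi\), so it is bounded away from zero. Taking ratios of consecutive terms shows that \(\rho_{\phi,t}>0\), and the estimate follows.
\end{proof}

\section{Defining \(\sigma\)-invariant measures \(\mu_t\)}\label{sec:mut}

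We decrease \(\delta\) so that Proposition \ref{prop:vector} also holds for the reversed system. From now on \(\phi\) and \(t\) are real.

\subsection{Averaging over the sphere}

Let \(\diff u\) denote the uniform probability measure on the unit sphere of \(\R^d\).

\begin{lemma}\label{lem:sphere}
If \(t>-1\), then \(\int\|Bu\|^t\diff u\asymp\|B\|^t\) for \(B\in\GL_d(\R)\).
\end{lemma}

\begin{proof}
By the singular value decomposition, there is a unit vector \(e\) such that
\[\|B\|\,|\langle u,e\rangle|\leq\|Bu\|\leq\|B\|\]
for all unit \(u\). The integral \(\int|\langle u,e\rangle|^t\diff u\) is positive and independent of \(e\). It is finite because \(t>-1\).
\end{proof}

\begin{prop}\label{prop:matrix}
If \(\|\phi\|_\MCH<\delta\) and \(|t|<\delta\), then
\begin{equation}\label{eqn:matrix}
\sum_{y\in\sigma^{-n}x}e^{S_n(\psi+\phi)(y)}\|B\A^n(y)\|^t\asymp\rho_{\phi,t}^n\|B\|^t,\qquad n\in\N,\ x\in\Sigma_T,\ B\in\GL_d(\R).
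\end{equation}
Moreover, \(\Ptop(\psi+\phi,t)=\log\rho_{\phi,t}\).
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:vector} to the vector \(B^*u\) and integrate over the unit sphere. Lemma \ref{lem:sphere}, used on both sides, gives (\ref{eqn:matrix}).

Now let \(B\) be the identity, and add the estimates for \(q\) points \(x\), one with each first letter. Each \(I\in\MCC_n\) is counted between 1 and \(q\) times. So, by bounded distortion,
\begin{equation}\label{eqn:partition}
\sum_{I\in\MCC_n}e^{S_n(\psi+\phi)(x_I)}\|A_I\|^t\asymp\rho_{\phi,t}^n,
\end{equation}
which identifies the pressure.
\end{proof}

\subsection{The Gibbs-type property}

Fix \(|t|<\delta\). For \(I\in\MCC_n\) let
\[w(I):=e^{-n\Ptop(\psi,t)+S_n\psi(x_I)}\|A_I\|^t,\]
and let \(w\) be zero on inadmissible words. By (\ref{eqn:partition}), \(Z_n:=\sum_{I\in\MCC_n}w(I)\asymp1\).

\begin{lemma}\label{lem:extend}
For admissible words \(I\) and \(m\in\N\),
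\[\sum_{J\in\MCC_m}w(JI)\asymp w(I)\qquad\text{and}\qquad\sum_{K\in\MCC_m}w(IK)\asymp w(I).\]
\end{lemma}

\begin{proof}
The points of \(\sigma^{-m}x_I\) are the \(Jx_I\) with \(J\in\MCC_m\) and \(JI\) admissible, and \(A_{JI}=A_IA_J\). So the first estimate follows from bounded distortion and (\ref{eqn:matrix}) with \(\phi=0\), \(x=x_I\) and \(B=A_I\). By (\ref{eqn:reversal}), the weights of the reversed system satisfy \(\check w(\check I)\asymp w(I)\). The second estimate is therefore the first one for the reversed system.
\end{proof}

\begin{prop}\label{prop:existence}
There is a Gibbs-type measure \(\mu_t\) for \(\Phi_t\).
\end{prop}

\begin{proof}
Let \(\nu_n\) be the probability measure giving mass \(w(I)/Z_n\) to \(x_I\) for each \(I\in\MCC_n\). Let \(\mu_t\) be a weak* limit point of \(\frac1n\sum_{j=0}^{n-1}\nu_n\circ\sigma^{-j}\); it is \(\sigma\)-invariant. For \(I\in\MCC_l\) and \(0<j<n-l\), the two estimates of Lemma \ref{lem:extend} give
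\[\nu_n(\sigma^{-j}[I])=\frac1{Z_n}\sum_{J\in\MCC_j}\ \sum_{K\in\MCC_{n-j-l}}w(JIK)\asymp\sum_{J\in\MCC_j}w(JI)\asymp w(I).\]
The remaining values of \(j\) contribute at most \((l+1)/n\) to the average. Since \([I]\) is open and closed, \(\mu_t([I])\asymp w(I)\). By bounded distortion this is the Gibbs-type property.
\end{proof}

\section{Proof of Theorem \ref{theo:gibbs}}\label{sec:proofgibbs}

\begin{lemma}\label{lem:variational}
Let \(\|\phi\|_\MCH<\delta\) and \(|t|<\delta\). Every invariant probability measure \(\nu\) satisfies
\[h(\nu,\sigma)+\int(\psi+\phi)\diff\nu+t\lambda_1(\A,\nu)\leq\Ptop(\psi+\phi,t),\]
and equality holds when \(\phi=0\) and \(\nu=\mu_t\).
\end{lemma}

\begin{proof}
For \(I\in\MCC_n\) put \(a_I:=S_n(\psi+\phi)(x_I)+t\log\|A_I\|\). By Jensen's inequality,
\[\frac1n\sum_{I\in\MCC_n}\nu([I])\big(a_I-\log\nu([I])\big)\leq\frac1n\log\sum_{I\in\MCC_n}e^{a_I}.\]
As \(n\to\infty\), the two sides converge to the two sides of the asserted inequality. When \(\phi=0\) and \(\nu=\mu_t\), the Gibbs-type property gives \(a_I-\log\nu([I])=n\Ptop(\psi,t)+O(1)\), so the limits agree.
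\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:gibbs}]
Fix \(|t|<\delta\). By Proposition \ref{prop:existence} and Lemma \ref{lem:variational}, \(\mu_t\) is a Gibbs-type measure and an equilibrium state for \(\Phi_t\).

Let \(\nu\) be any equilibrium state for \(\Phi_t\), and let \(\phi\in\MCH\) be real. By Lemma \ref{lem:variational}, for \((\varepsilon,s)\) near \((0,t)\),
\[\Ptop(\psi+\varepsilon\phi,s)\geq\Ptop(\psi,t)+\varepsilon\int\phi\diff\nu+(s-t)\lambda_1(\A,\nu),\]
with equality at \((0,t)\). By Proposition \ref{prop:matrix} the left side equals \(\log\rho_{\varepsilon\phi,s}\), which is differentiable. Hence
\begin{equation}\label{eqn:tangent}
\int\phi\diff\nu=\frac{\partial}{\partial\varepsilon}\Big|_{\varepsilon=0}\log\rho_{\varepsilon\phi,t},\qquad
\lambda_1(\A,\nu)=\frac{\partial}{\partial t}\log\rho_{0,t}.
\end{equation}
Taking \(\phi\) to be the indicator of a cylinder shows that all equilibrium states agree on cylinders. So \(\nu=\mu_t\).

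Finally, the map \(\nu\mapsto h(\nu,\sigma)+\int\psi\diff\nu+t\lambda_1(\A,\nu)\) is affine. Its unique maximiser is thus an extreme point of the set of invariant probability measures, which means that \(\mu_t\) is ergodic.
\end{proof}

\section{Proof of Theorem \ref{theo:analytic}}\label{sec:proofanalytic}

By Proposition \ref{prop:matrix}, \(\Ptop(\psi,t)=\log\rho_{0,t}\) on \((-\delta,\delta)\), and this function is analytic. The second identity in (\ref{eqn:tangent}), with \(\nu=\mu_t\), shows that its derivative is \(\lambda_1(\A,\mu_t)\). \qed

\begin{remark}
The proofs apply to every one-step cocycle satisfying (S) and (Irr). On a full shift, irreducibility of \(A_1,\ldots,A_q\) implies (Irr) with \(k=d\), because the spans of \(\{A_Ku:1\leq|K|\leq j\}\) increase strictly with \(j\) until they are invariant. If \(\mu\) is Bernoulli, then strong irreducibility and proximality imply (S), by the theorem of Guivarc'h and Raugi (see \cite[Chapter III]{BL85}). Both theorems therefore hold in that setting too, as was anticipated in \cite[\S5]{Rus23}.
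\end{remark}

\end{document}
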